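\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Comment}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\bt}{\bar\tau}
\newcommand{\eps}{\epsilon}
\newcommand{\RTD}{R_{\mathrm{TD}}}

\title{On the Optimality of Time-Division Relaying\\ in the Weak Interference Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relay that helps one link interferes with its neighbors. We study this tradeoff in the ergodic phase fading Z-interference channel with a full-duplex relay (Z-ICR). Zahavi and Dabora stated that, under weak interference, its sum-rate capacity is achieved by independent Gaussian inputs of constant power. We show that this statement is false, and that the supremum of its error over the stated regime is exactly $1/(2e)$ nats. We then derive capacity results to replace it. Under block average power constraints we determine the sum-rate capacity exactly when both interfering links are sufficiently weak and relay reception is good enough, and also in an explicit regime in which only the relay interferes. In both cases it is optimal for the source and the relay to {\em take turns}. Under the original per-symbol constraints we determine the sum-rate capacity at high SNR up to a vanishing term, in a regime that extends well beyond the one in which Zahavi and Dabora found the generalized degrees-of-freedom. The converses rest on a new sharp inequality that compares the entropy of a martingale perturbation of a random variable with the entropy of a Gaussian perturbation.
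\end{abstract}

\section{Introduction}

Treating interference as noise (TIN) achieves the sum-rate capacity of the two-user Gaussian interference channel when the cross links are weak enough \cite{SKC,AV,MK}. It achieves the generalized degrees-of-freedom (GDoF) in a larger regime \cite{ETW}. Less is known once a relay is added. Exact results are available for strong interference with ergodic fading \cite{Dabora}, and for weak interference (WI) with a relay of unlimited power \cite{TY}. For non-fading channels in which the relay hears only one source, the capacity region is known to within a constant gap \cite{BPY}.

Zahavi and Dabora \cite{ZD} studied the phase fading Z-ICR with a relay of finite power. Their main result \cite[Thm.~1]{ZD} states that, under explicit WI conditions, the sum-rate capacity equals the rate $R_0$ obtained by decode-and-forward (DF) and TIN with independent Gaussian inputs of constant power. They also found the GDoF in a symmetric WI regime \cite[Thm.~3]{ZD}.

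A closely related network is a multiple-access channel that interferes with a point-to-point link. Chaaban and Sezgin \cite{CS} observed that time division between the two multiple-access users strictly improves on constant-power TIN, unless their normalized cross gains are equal. They left the WI sum-rate capacity open. Special cases are solved in \cite{ZSCP}, and constant-gap results appear in \cite{GCDS}. Recently, Qu {\em et al.} \cite{Qu} proved that TIN is sum-rate optimal near every interference-free finite-alphabet channel whose links are strictly positive and have full row rank. That result does not apply here. Apart from the alphabets and the power constraints, the source and the relay can produce the same output distribution in many ways, and the difficulty is to find the way that interferes least.

\subsection*{Main Contributions}
\begin{itemize}
\item We determine the exact sum-rate capacity under block average power constraints, with all links active and all powers finite, when interference is sufficiently weak. When only the relay interferes, we do so under explicit conditions (Theorem~\ref{thm:exact}).
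\item In the model of \cite{ZD}, we show that $R_0$ is not the sum-rate capacity whenever the relay reception condition of \cite{ZD} holds strictly. We derive a valid upper bound under weaker WI conditions, and we find the exact worst-case error of \cite[Thm.~1]{ZD} (Theorem~\ref{thm:gap}).
\item In the same model, we determine the high-SNR sum-rate capacity including its additive constant, without symmetry assumptions and for any strength of the direct link of the assisted pair (Theorem~\ref{thm:high}).
\end{itemize}

The time-division scheme is that of \cite{CS}, adapted to a relay and to per-symbol constraints. Our contribution lies in the converses, and in particular in Lemmas~\ref{lem:scalar} and~\ref{lem:weak}. The genie signals follow \cite{SKC,AV,MK,ZD}. The use of transportation inequalities for interference channels is due to Polyanskiy and Wu \cite{PW}, and that of Hermite expansions to Abbe and Zheng \cite{AZ}.

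Section~\ref{sec:model} describes the model. Section~\ref{sec:finite} treats finite SNRs, Section~\ref{sec:high} treats high SNRs, and Section~\ref{sec:conc} concludes.

\section{Notation and System Model}
\label{sec:model}
Logarithms are natural, $\bt=1-\tau$, and $S_i^n=(S_i,\dots,S_n)$, with $S^n=S_1^n$. All random variables have finite second moments.

The channel is that of \cite{ZD}. At each time instant,
\begin{align*}
Y_1&=H_{11}X_1+H_{21}X_2+H_{31}X_3+Z_1,\\
Y_2&=H_{22}X_2+H_{32}X_3+Z_2,\\
Y_3&=H_{13}X_1+Z_3,
\end{align*}
where $H_{lk}=\sqrt{\SNR_{lk}}\,e^{j\Theta_{lk}}$. The phases are uniform, the noises are $\CN(0,1)$, and all are independent across links and time. For $k=1,2$, Tx$_k$ sends an independent uniform message to Rx$_k$ using a deterministic encoder. The relay input $X_{3,i}$ is a function of $(Y_3^{i-1},H_{13}^{i-1})$. Each node knows only the coefficients of its incoming links. We abbreviate
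\[
(a,b,c,d,f,g)=(\SNR_{11},\SNR_{31},\SNR_{21},\SNR_{22},\SNR_{32},\SNR_{13}),\qquad \eps=f/b,\quad \gamma=c/d,
\]
and assume throughout that $a,b,d,f,g>0$ and $c\ge0$.

Let $C$ be the sum-rate capacity under the {\em per-symbol} constraints of \cite{ZD}, $\E|X_{k,i}|^2\le1$. Let $\bar C\ge C$ be the sum-rate capacity under the usual {\em block} constraints, $\frac1n\sum_i\E|X_{k,i}|^2\le1$. The expectations include the messages.

Put $A=\sqrt aX_1$, $B=\sqrt bX_3$ and $X=\sqrt dX_2$. After rotating the outputs and the noises, the destinations observe
\begin{equation}
\label{eq:model}
\begin{aligned}
Y_1&=B+e^{j\Theta}A+e^{j\Phi}T_2, & T_2&=\sqrt\gamma X+Z_1,\\
Y_2&=X+e^{j\Psi}T_1, & T_1&=\sqrt\eps B+Z_2.
\end{aligned}
\end{equation}
The phases $H=(\Theta^n,\Phi^n,\Psi^n)$ are i.i.d.\ uniform, and $(A^n,B^n)$, $X^n$, $H$, $Z_1^n$, $Z_2^n$ are mutually independent. By Fano's inequality, reliable codes satisfy $n(R_1+R_2-o(1))\le I_n$, where
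\begin{equation}
\label{eq:fano}
I_n\triangleq I(A^n,B^n;Y_1^n|H)+I(X^n;Y_2^n|H)\le h(Y_1^n)-h(T_1^n)+h(Y_2^n)-h(T_2^n).
\end{equation}

The TIN sum-rate for Gaussian $A,B,X$ with powers $x,y,z$ is
\[
F(x,y,z)=\log\Big(1+\frac{x+y}{1+\gamma z}\Big)+\log\Big(1+\frac{z}{1+\eps y}\Big).
\]
The constant-power rate and the time-division rate are
\begin{equation}
\label{eq:rates}
R_0=F(a,b,d),\qquad \RTD=\sup\big\{\tau F(a/\tau,0,z_1)+\bt F(0,b/\bt,z_2)\big\},
\end{equation}
where the supremum is over $0<\tau<1$ and $z_1,z_2\ge0$ with $\tau z_1+\bt z_2=d$. In this notation, \cite[Thm.~1]{ZD} states that $C=R_0$ if, for some $\beta_1,\beta_2\in[0,1]$,
\begin{equation}
\label{eq:ZD}
g\ge\frac{a+b}{1+c},\qquad f(1+c)^2\le\beta_1\big((1-\beta_2)b-2af\big),\qquad c(1+f)^2\le\beta_2(1-\beta_1)d.
\end{equation}

\section{Finite SNR Analysis: Time Division in the WI Regime}
\label{sec:finite}

\subsection{Preliminaries}
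For $0<w\le v$ and $x,y\ge0$ define
\begin{align}
\Gamma_{w,v}(x,y)&=\sup_{0<\tau<1}\Big\{\tau\log\frac{w+x/\tau}{v}+\bt\log\frac{w+y/\bt}{v+y/\bt}\Big\},\label{eq:Gamma}\\
\Delta_{w,v}(x,y)&=\Gamma_{w,v}(x,y)-\log\frac{w+x+y}{v+y}.\nonumber
\end{align}
The expression in braces is jointly concave in $(\tau,x,y)$ and extends continuously to $\tau\in[0,1]$. Hence $\Gamma_{w,v}$ is continuous and concave. It is also nondecreasing, and Jensen's inequality gives $\Delta_{w,v}(x,y)=0$ if $xy=0$. The derivative of the braces with respect to $\tau$ is
\begin{equation}
\label{eq:deriv}
\psi\Big(\frac{x}{\tau w}\Big)-\psi\Big(\frac{y}{\bt w}\Big)+\psi\Big(\frac{y}{\bt v}\Big),\qquad \psi(t)\triangleq\log(1+t)-\frac{t}{1+t}.
\end{equation}

\begin{lemma}
\label{lem:scalar}
Let $B$ be real with $\E B^2\le y$, and let $B_t=B+\sqrt tG$, where $G\sim\mathcal N(0,1)$ is independent of $B$. Let $0<w\le v$. If $\E[Y|B_w]=B_w$ and $\E(Y-B_w)^2\le x$, then
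\[
h(Y)-h(B_v)\le\tfrac12\Gamma_{w,v}(x,y).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:scalar}.
\end{proof}

We call a complex random vector {\em circular} if its law is unchanged when any one coordinate is multiplied by a constant of modulus one.

\begin{lemma}
\label{lem:vector}
Let $W^n$ be circular conditionally on the complex vector $B^n$. Let $Z_i\sim\CN(0,w_i)$ and $V_i\sim\CN(0,v)$, with $0<w_i\le v$, be independent of each other and of $(B^n,W^n)$. Then
\[
h(B^n+W^n+Z^n)-h(B^n+V^n)\le\sum_{i=1}^n\Gamma_{w_i,v}\big(\E|W_i|^2,\E|B_i|^2\big).
\]
\end{lemma}
\begin{proof}
Multiply all vectors by $\sqrt2$ and index their real coordinates by $k=1,\dots,2n$. Put $Y=B+W+Z$, $T=B+V$ and $U_k=(Y^{k-1},T_{k+1}^{2n})$. Telescoping $h(Y^k,T_{k+1}^{2n})$ over $k$, as in \cite{CK}, shows that the left-hand side equals $\sum_k[h(Y_k|U_k)-h(T_k|U_k)]$.

By circularity, changing the sign of $W_k$ alone preserves the joint law. Thus $\E[W_k|B_k,Z_k,U_k]=0$. Moreover, $(Z_k,V_k)$ is independent of $(B_k,W_k,U_k)$. Apply Lemma~\ref{lem:scalar} conditionally on $U_k$. Then use the concavity of $\Gamma$ to average over $U_k$ and over the two real coordinates of each symbol.
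\end{proof}

For $W^n=0$, Lemma~\ref{lem:vector} is a form of the worst additive noise lemma \cite{DC}. For constant $w_i$ and given average powers, the bound $n\Gamma_{w,v}$ that it yields is asymptotically attained by Gaussian $W_i$ and $B_i$ that occupy disjoint sets of times.

In the next two lemmas each complex vector $S^n$ is assigned a {\em reference} law $\prod_i\CN(0,r_i)$, and $D(S^n)$ denotes the relative entropy of its law with respect to the reference. We write $D(S_i|U)$ for the average relative entropy of the conditional law of $S_i$ with respect to $\CN(0,r_i)$. Note that
\begin{equation}
\label{eq:L}
h(S^n)=\sum_iL_i(S)-D(S^n),\qquad L_i(S)\triangleq\log(\pi r_i)+\E|S_i|^2/r_i .
\end{equation}

\begin{lemma}
\label{lem:std}
\begin{enumerate}
\item[(a)] $S^n$ can be coupled with a vector $G^n$ that has the reference law, so that $\E\|S^n-G^n\|^2\le(\max_ir_i)D(S^n)$.
\item[(b)] Let $\hat S^n$ and its reference be obtained from $S^n$ and its reference by scaling each coordinate and adding independent circular Gaussian noise to it. If, under the reference, every pair $(S_i,\hat S_i)$ has squared correlation at most $\rho^2$, then $D(\hat S^n)\le\rho^2D(S^n)$.
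\item[(c)] Let $G_i\sim\CN(0,\sigma)$ be i.i.d.\ and independent of $(S^n,\hat S^n)$, and give $\hat S^n+G^n$ the reference variances $r_i+\sigma$. Then $D(\hat S^n+G^n)\le D(S^n)+\E\|\hat S^n-S^n\|^2/\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are known. Part (a) is Talagrand's inequality \cite{Tal}. Part (b) is entropy decay along the Ornstein--Uhlenbeck semigroup, a form of the Gaussian logarithmic Sobolev inequality \cite{Gross}, followed by data processing. For (c) (cf.\ \cite{AC}), compare the pair $(S^n,\hat S^n+G^n)$ with $(\bar S^n,\bar S^n+G^n)$, where $\bar S^n$ has the reference law. By the chain rule and convexity, their relative entropy is at most the right-hand side. Now discard the first components.
\end{proof}

\begin{lemma}
\label{lem:weak}
Let $X^n,N^n,Z^n$ be independent, with $N^n$ circular and $Z_i$ i.i.d.\ $\CN(0,1)$. Put $Y_i=X_i+N_i$ and $T_i=\sqrt\gamma X_i+Z_i$. Give $N_i,Y_i,T_i$ the reference variances $\nu_i$, $z_i+\nu_i$, $1+\gamma z_i$, where $\nu_i\in[1,2]$ and $z_i\in[0,z_{\max}]$. Let $m$ be the number of indices with $\E|N_i|^2\ne\nu_i$. There are $K_0,\gamma_0>0$, depending only on $z_{\max}$, such that for $\gamma\le\gamma_0$,
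\[
D(T^n)\le K_0\big[\gamma D(Y^n)+\gamma^3D(N^n)+\gamma^2m\big].
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:weak}.
\end{proof}

\begin{lemma}
\label{lem:Delta}
If $0<x\le v-w$, then $\Delta_{w,v}(x,y)\le\dfrac{x}{e(v-w)}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:Delta}.
\end{proof}

\subsection{Sum-Rate Capacity Results}

\begin{theorem}
\label{thm:exact}
In each of the following cases, $\bar C=\RTD$.
\begin{enumerate}
\item[(i)] The relay link satisfies
\begin{equation}
\label{eq:relay}
\frac{a}{a+b}\log\Big(1+\frac{a+b}{a}\,g\Big)>\log(1+a+b),
\end{equation}
and $0<c,f\le\delta$, where $\delta>0$ depends only on $(a,b,d,g)$.
\item[(ii)] We have $c=0$ and $\psi(a)<\log(b/f)$, and the unique root $\tau\in(0,1)$ of $\psi(a/\tau)=\psi(b/\bt)-\psi(f/\bt)$ satisfies
\[
d\ge f\tau/\bt,\qquad \tau\log(1+g/\tau)\ge\tau\log(1+a/\tau)+\bt\log(1+b/\bt).
\]
In this case
\begin{equation}
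\label{eq:onesided}
\bar C=\log(1+d+f)+\tau\log\Big(1+\frac a\tau\Big)+\bt\log\frac{\bt+b}{\bt+f}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:gap}
\begin{enumerate}
\item[(i)] If $g>(a+b)/(1+c)$, then $C>R_0$.
\item[(ii)] Let $\beta_1,\beta_2\in(0,1)$, or let $c=0$ and $(\beta_1,\beta_2)=(1,0)$. If
\begin{equation}
\label{eq:WI}
f(1+c)^2\le\beta_1(1-\beta_2)b,\qquad c(1+f)^2\le\beta_2(1-\beta_1)d,
\end{equation}
then $C\le\bar C\le R_0+\Delta_{w,v}(a,b)$, where $w=(1+c)^2/\beta_1$ and $v=(1-\beta_2)b/f$.
\item[(iii)] The supremum of $C-R_0$ over all channels that satisfy \eqref{eq:ZD} is $1/(2e)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:WI} is the WI condition in \eqref{eq:ZD} with the term $2af$ removed. For $c=0$, the WI condition in \eqref{eq:ZD} reads $b/f\ge1+2a$, whereas Theorem~\ref{thm:exact}(ii) needs only $b/f>(1+a)e^{-a/(1+a)}$. On the other hand, Theorem~\ref{thm:exact} requires a better source-relay link than \eqref{eq:ZD}, because Tx$_1$ is active only part of the time.
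\end{remark}

The proofs take three steps. We first derive upper bounds, then an achievable sum-rate, and finally compare the two.

\subsection{Step 1: Upper Bounds on the Sum-Rate Capacity}

\subsubsection{One interfering link}
Let $c=0$ and $f\le b$. In \eqref{eq:fano} we have $h(Y_2^n)-h(T_2^n)\le n\log(1+d+f)$. Lemma~\ref{lem:vector} bounds $h(Y_1^n)-h(T_1^n)$, and we obtain
\begin{equation}
\label{eq:ub0}
\bar C\le\log(1+d+f)+\Gamma_{1,1/\eps}(a,b)-\log\eps=R_0+\Delta_{1,1/\eps}(a,b).
\end{equation}
This is Theorem~\ref{thm:gap}(ii) for $(\beta_1,\beta_2)=(1,0)$.

\subsubsection{A genie-aided bound}
Let $\beta_1,\beta_2\in(0,1)$ satisfy \eqref{eq:WI}, and put $w'=(1+f)^2/\beta_2$. Give Rx$_1$ and Rx$_2$ the signals
\[
S_1=B+e^{j\Theta}A+\sqrt w\,e^{j\Phi}W_1,\qquad S_2=X+\sqrt{w'}\,e^{j\Psi}W_2 .
\]
Here the pairs $(W_k,Z_k)$ are jointly circularly symmetric Gaussian, i.i.d.\ in time, and independent of each other, of the inputs and of the phases. They have unit variances and $\E[W_kZ_k^*]=\sqrt{\beta_k}$. Expanding the mutual informations and dropping $H$ from the positive terms gives
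\begin{align*}
I_n\le{}&\big[h(S_1^n)-h(T_1^n|W_2^n)\big]+\big[h(S_2^n)-h(T_2^n|W_1^n)\big]\\
&+h(Y_1^n|S_1^n)+h(Y_2^n|S_2^n)-n\log(\pi^2e^2ww').
\end{align*}
For independent i.i.d.\ Gaussian inputs of full power, $S_k$ equals $Y_k$ plus independent noise, because $\sqrt{w\beta_1}=1+c$ and $\sqrt{w'\beta_2}=1+f$. The right-hand side then equals $nR_0$. We compare each term with its value for these inputs.

The term $h(Y_k^n|S_k^n)$ is at most its Gaussian value. To see this, subtract from $Y_k^n$ the multiple of $S_k^n$ that is optimal for the Gaussian inputs, and bound the entropy of the error by its average power. The random phases remove all cross terms between the inputs.

Next, $h(T_1^n|W_2^n)=h(B^n+V^n)+n\log\eps$ with $V_i\sim\CN(0,v)$, and $w\le v$ by \eqref{eq:WI}. By Lemma~\ref{lem:vector}, the first bracket exceeds its Gaussian value by at most $n\Delta_{w,v}(a,b)$. Since $\gamma w'\le1-\beta_1$, the same lemma with $W^n=0$ shows that the second bracket is at most its Gaussian value. (For $\gamma=0$ this is the maximum entropy bound.) This proves Theorem~\ref{thm:gap}(ii).

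\subsubsection{A tight bound for two weak links}
Let $\hat F$ be the upper concave envelope of $F$ on $[0,\infty)^3$.

\begin{proposition}
\label{prop:ub}
There is $\delta=\delta(a,b,d)>0$ such that $\bar C\le\hat F(a,b,d)$ whenever $0<c,f\le\delta$.
\end{proposition}

\begin{proof}
In this proof $K$ denotes constants that depend only on $(a,b,d)$. We will fix a large constant $M$ and then take $\delta$ small. Terms $o(1)$ vanish as $\delta\to0$, uniformly over codes and time indices.

Let $F_0(x,y,z)=\log(1+x+y)+\log(1+z)$, and let $\ell_0$ be its tangent plane at $(a,b,d)$. Let $\ell\ge\hat F$ be an affine function that touches $\hat F$ at $(a,b,d)$. Since $0\le F\le\hat F\le F_0$, the coefficients of $\ell$ are nonnegative and bounded. As $\delta\to0$ we have $F\to F_0$, so every limit of $\ell$ majorizes $F_0$ and touches it at $(a,b,d)$. Hence $\ell\to\ell_0$. Define the compact set
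\[
\mathcal S=\big\{(x,y,z)\in[0,\infty)^3:\ |x+y-a-b|\le(a+b)/2,\ |z-d|\le d/2\big\}.
\]
For some $\eta=\eta(a,b,d)>0$,
\begin{equation}
\label{eq:coercive}
\ell_0-F_0\ge\eta(1+x+y+z)\quad\text{outside }\mathcal S.
\end{equation}

Fix a code, and let $(x_i,y_i,z_i)=(\E|A_i|^2,\E|B_i|^2,\E|X_i|^2)$. It suffices to show that $I_n\le\sum_i\ell(x_i,y_i,z_i)$, since this sum is at most $n\ell(a,b,d)=n\hat F(a,b,d)$.

Call $i$ {\em good} if $(x_i,y_i,z_i)\in\mathcal S$ and {\em bad} otherwise, and let $m$ be the number of bad indices. Let $(\hat x_i,\hat y_i,\hat z_i)$ equal $(x_i,y_i,z_i)$ for good $i$ and $(a,b,d)$ for bad $i$. The reference variance of each signal at time $i$ is the second moment it would have if the input powers were $(\hat x_i,\hat y_i,\hat z_i)$.

{\em Reduction to single letters.}
Take $K_0$ from Lemma~\ref{lem:weak} with $z_{\max}=2d$, let $M\ge6K_0$, and put
\[
\sigma=M\gamma,\qquad\kappa=3K_0\gamma^2/M,\qquad\tilde\eps=(1+3\kappa)\eps,\qquad w_i=1+\gamma\hat z_i+\sigma.
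\]
Define $\tilde T_i=\sqrt{\tilde\eps}B_i+Z_{2,i}$ and $\tilde Y_i=B_i+e^{j\Theta_i}A_i+\tilde Z_i$, with independent noises $\tilde Z_i\sim\CN(0,w_i)$. For small $\delta$,
\begin{align}
D(\tilde Y^n)&\le D(Y_1^n)+(2/\sigma)D(T_2^n),\label{eq:d1}\\
(1+2/\sigma)D(T_2^n)&\le\tfrac12D(Y_2^n)+\kappa D(T_1^n)+\gamma m,\label{eq:d2}\\
(1+\kappa)D(T_1^n)&\le D(\tilde T^n).\label{eq:d3}
\end{align}
To verify these, note that independent random rotations do not increase $D$. By Lemma~\ref{lem:std}(a), the vector $(e^{j\Phi_i}T_{2,i})_i$ can be coupled with its Gaussian reference, independently of $(A^n,B^n,\Theta^n)$, at mean squared distance at most $2D(T_2^n)$. Lemma~\ref{lem:std}(c) then gives \eqref{eq:d1}. Inequality \eqref{eq:d2} is Lemma~\ref{lem:weak} with $N_i=e^{j\Psi_i}T_{1,i}$, together with $1+2/\sigma\le3/(M\gamma)$. Inequality \eqref{eq:d3} is Lemma~\ref{lem:std}(b), since $T_1^n$ is distributed as a scaled noisy version of $\tilde T^n$ with
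\[
1-\rho_i^2=\frac{3\kappa}{(1+3\kappa)(1+\eps\hat y_i)}\ge\kappa .
\]

Adding \eqref{eq:d1}--\eqref{eq:d3} yields
\[
D(T_1^n)+D(T_2^n)-D(Y_1^n)-D(Y_2^n)\le D(\tilde T^n)-D(\tilde Y^n)-\tfrac12D(Y_2^n)+\gamma m.
\]
Insert this in \eqref{eq:fano} using \eqref{eq:L}. Bound $h(\tilde Y^n)-h(\tilde T^n)$ by Lemma~\ref{lem:vector}, and bound the remaining term $\frac12h(Y_2^n)$ by the maximum entropy theorem. We obtain $I_n\le\sum_i\Pi_i$, where
\begin{align*}
\Pi_i={}&\big[L_i(Y_1)-L_i(\tilde Y)\big]+\big[L_i(\tilde T)-L_i(T_1)\big]+\big[\tfrac12L_i(Y_2)+\tfrac12\log(\pi e\E|Y_{2,i}|^2)-L_i(T_2)\big]\\
&+\big[\Gamma_{w_i,1/\tilde\eps}(x_i,y_i)-\log\tilde\eps\big]+\gamma\mathbf 1\{i\text{ is bad}\}.
\end{align*}
We now drop the index $i$ and show that $\Pi\le\ell(x,y,z)$.

{\em Bad indices.}
Up to errors $o(1)(1+x+y+z)$, the first two brackets vanish, the third is the average of $\log(1+z)$ and its tangent at $d$, and the fourth is at most $\log(1+x+y)$. Thus
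\[
\Pi\le\tfrac12(F_0+\ell_0)+o(1)(1+x+y+z).
\]
By \eqref{eq:coercive} and $\ell\to\ell_0$, this is at most $\ell$ for small $\delta$.

{\em Good indices.}
Here the reference variances are the true second moments, so $\Pi=F(x,y,z)+\Delta_{w,1/\tilde\eps}(x,y)$. If $xy=0$, then $\Pi=F\le\ell$. Otherwise let $\tau$ attain $\Gamma_{w,1/\tilde\eps}(x,y)$, and put $P=x/\tau$ and $Q=y/\bt$. The derivative \eqref{eq:deriv} equals $\psi(P/w)-\psi(Q/w)+\psi(\tilde\eps Q)$. It is positive when $Q=x+y$ and, for small $\delta$, negative when $Q=2(x+y)$. Hence the maximizer is interior, with $P\le x+y\le Q\le2(x+y)$ and $\psi(Q/w)-\psi(P/w)=\psi(\tilde\eps Q)\le K\eps^2$. Since $\psi$ is increasing and $\psi'$ is bounded below on $[Q/(2w),Q/w]$,
\begin{equation}
\label{eq:QP}
0\le Q-P\le K\eps^2 .
\end{equation}

If a positive random variable $\xi$ equals $\xi_1,\xi_2$ with probabilities $\tau,\bt$, then $\log\E\xi-\E\log\xi=\chi\big((\xi_2-\xi_1)/\E\xi\big)$, where
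\[
\chi(t)=-\tau\log(1-\bt t)-\bt\log(1+\tau t),\qquad\chi'(t)=\frac{\tau\bt\,t}{(1-\bt t)(1+\tau t)}.
\]
Put $r=1+x+y+\gamma z$, $\zeta=\gamma\eps Q$, and
\[
t_1=\frac{Q-P}{r+\sigma},\quad t_2=\frac{Q-P-\zeta}{r},\quad s=\frac{\eps Q}{1+\eps y},\quad\tilde s=\frac{\tilde\eps Q}{1+\tilde\eps y}.
\]
Then $\Pi=F(x,y,z)-\chi(t_1)+\chi(\tilde s)$. The point $(x,y,z)$ is the mixture, with weights $\tau,\bt$, of $(P,0,z+\eps y)$ and $(0,Q,z+\eps y-\eps Q)$. Both points are nonnegative for small $\delta$, and both give the same total power at Rx$_2$. Averaging $F$ over them gives
\[
\hat F(x,y,z)\ge F(x,y,z)-\chi(t_2)+\chi\Big(\frac{-\zeta}{1+\gamma z}\Big)+\chi(s).
\]
By \eqref{eq:QP}, $(Q-P)\sigma\le KM\gamma\eps^2\le\zeta$ for small $\delta$. Hence $-\zeta/r\le t_2\le t_1$. As $\chi$ is convex and nonnegative, $\chi(t_2)\le\chi(t_1)+\chi(-\zeta/r)$. Also $s\le\tilde s\le(1+3\kappa)s$, so $\chi(\tilde s)-\chi(s)\le K\tau\bt\kappa s^2\le K\tau\bt\zeta^2/M$. Therefore
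\[
\hat F(x,y,z)-\Pi\ge\chi\Big(\frac{-\zeta}{1+\gamma z}\Big)-\chi\Big(\frac{-\zeta}{r}\Big)-\frac{K\tau\bt\zeta^2}{M}
=\tau\bt\zeta^2\Big[\frac{1-r^{-2}}{2}-\frac KM+o(1)\Big].
\]
Since $r\ge1+(a+b)/2$, the last bracket is positive once $M$ is large and then $\delta$ is small. Thus $\Pi\le\hat F\le\ell$.
\end{proof}

\subsection{Step 2: An Achievable Sum-Rate}

\begin{proposition}
\label{prop:ach}
Let $\tau_1,\tau_2>0$ sum to one, and let $(x_k,y_k,z_k)\ge0$ satisfy $\sum_k\tau_k(x_k,y_k,z_k)\le(a,b,d)$ coordinatewise. Then
\[
\bar C\ge\min\Big\{\sum_k\tau_k\log\Big(1+\frac{gx_k}{a}\Big),\ \sum_k\tau_k\log\Big(1+\frac{x_k+y_k}{1+\gamma z_k}\Big)\Big\}+\sum_k\tau_k\log\Big(1+\frac{z_k}{1+\eps y_k}\Big).
\]
If $z_1=z_2=d$, the same bound holds for $C$.
\end{proposition}

\begin{proof}
{\em Code construction.}
By continuity, assume that both rates are positive and that $L\tau_1$ is an integer for some integer $L$. Use a schedule of period $L$ that spends a fraction $\tau_k$ of the time in phase $k$. In phase $k$, draw $A,B,X$ independently from finite-alphabet approximations of Gaussians with powers $(1-\eta)(x_k,y_k,z_k)$, where $\eta>0$ is small.

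Regard one period as one channel use, and apply block Markov DF with TIN, as in \cite{CEG} and \cite[Prop.~2]{ZD}. The ensemble error probability vanishes if the rates per period are below
\[
\min\{I(X_1;Y_3|X_3,H_{13}),\,I(X_1,X_3;Y_1|H)\}\quad\text{and}\quad I(X_2;Y_2|H),
\]
respectively. Divided by $L$, these quantities approach the two terms in the statement as $\eta\to0$ and the alphabets are refined. A node that has no message in the first or last block stays silent, and the receivers add its known dummy codeword themselves.

{\em Power constraints.}
Each codebook has exponentially many codewords over a bounded alphabet. By Hoeffding's inequality and a union bound, with probability tending to one, the power at every time index, averaged over the codebook, is within $o(1)$ of its design value. Fix such codebooks with vanishing error probability. Decoding errors at the relay change its power at each time by $o(1)$, again because the alphabet is bounded. Hence the block constraints hold.

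{\em Per-symbol constraints.}
Suppose that $z_1=z_2=d$. Include in the message of Tx$_1$ a uniform offset $J\in\{0,\dots,L-1\}$. In a preamble of length $\lceil\sqrt n\rceil$, with symbols of modulus at most one, Tx$_1$ sends $J$ to the relay, which forwards it to both destinations. This succeeds with probability tending to one, since $g,b,f>0$.

Tx$_1$ and the relay then use codebooks drawn for the schedule shifted by $J$. Tx$_2$ does not need $J$, because its input law is the same in both phases, and it uses one codebook for all offsets. The ensemble argument applies to the $L$ offsets simultaneously. Each time index now belongs to phase $k$ with probability $\tau_k$, so after the preamble every symbol has expected power at most $1-\eta+o(1)$.
\end{proof}

\subsection{Step 3: Comparing the Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(i) We use the notation of Proposition~\ref{prop:ub}. Take finitely supported laws with mean $(a,b,d)$ under which the average of $F$ tends to $\ell(a,b,d)$. The function $\ell-F$ is nonnegative. By \eqref{eq:coercive}, it is at least $\frac\eta2(1+x+y+z)$ outside $\mathcal S$ for small $\delta$. Hence a subsequence converges to a law on $\mathcal S$ that has mean $(a,b,d)$ and attains $\ell(a,b,d)$.

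For fixed $x+y$ and $z$, $F$ is convex in $y$. We may therefore split each point into $(x+y,0,z)$ and $(0,x+y,z)$, preserving the mean, without lowering the average of $F$. On each of the faces $y=0$ and $x=0$ of $\mathcal S$, $F$ is concave for small $\delta$, because its Hessian converges uniformly to the negative definite Hessian of $F_0$ on that face. So the mass on each face may be moved to its barycenter.

This leaves two points $(a/\tau,0,z_1)$ and $(0,b/\bt,z_2)$ in $\mathcal S$, and shows that $\hat F(a,b,d)=\RTD$. At both points $F=\ell$, so $\ell_0-F_0=o(1)$ there. Thus $a/\tau\to a+b$. By \eqref{eq:relay}, $\tau\log(1+g/\tau)>\log(1+a+b)$ for small $\delta$, so the relay term in Proposition~\ref{prop:ach} is inactive. Propositions~\ref{prop:ub} and~\ref{prop:ach} give $\bar C=\RTD$.

(ii) The hypothesis implies $f<b$. For $\Gamma_{1,1/\eps}(a,b)$, the derivative \eqref{eq:deriv} decreases strictly from $+\infty$ to $\psi(a)-\log(b/f)<0$. Hence the stated root exists, is unique, and is the maximizer. Thus \eqref{eq:ub0} equals the right-hand side of \eqref{eq:onesided}, and this bound does not depend on $g$. Proposition~\ref{prop:ach} attains it with the phases $(a/\tau,0,d+f)$ and $(0,b/\bt,d+f-f/\bt)$. Every other choice in \eqref{eq:rates} is achievable for large $g$ and so obeys the same bound. The common value is therefore $\RTD$.
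\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(i) Apply Proposition~\ref{prop:ach} with equal fractions and the phases $(a+t,b-t,d)$ and $(a-t,b+t,d)$. For small $t>0$ the relay term is inactive, so the first rate is still $\log(1+\frac{a+b}{1+c})$. The second rate increases strictly, because $\log(1+\frac{d}{1+\eps y})$ is strictly convex in $y$.

Part (ii) was proved in Step 1.

(iii) Assume \eqref{eq:ZD}. If $c>0$, then necessarily $\beta_1,\beta_2\in(0,1)$. If $c=0$, then \eqref{eq:ZD} also holds with $(\beta_1,\beta_2)=(1,0)$. In both cases part (ii) applies, and the second condition in \eqref{eq:ZD} says that $v-w\ge2a$. Lemma~\ref{lem:Delta} gives $C-R_0\le1/(2e)$.

For the reverse inequality take $c=0$, $f=a$, $b=(1+2a)a$, $d=a^2$ and $g=a^3$, and let $a\to\infty$. Then \eqref{eq:ZD} holds for large $a$, $R_0=\log(bd/f)+o(1)$, and $af/b\to1/2$. Theorem~\ref{thm:high} below, whose proof does not use the present theorem, gives $C-R_0\to1/(2e)$.
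\end{proof}

\subsection{Comments}

\begin{remark}
Here is an explicit counterexample to \cite[Thms.~1 and~2]{ZD}. Let $a=b=d=1$, $c=f=0.1$ and $g=4$. Then \eqref{eq:ZD} holds with $\beta_1=\frac12$ and $\beta_2=\frac14$, and $R_0=\log\frac{31}{11}+\log\frac{21}{11}$. Proposition~\ref{prop:ach} with equal fractions and the phases $(2,0,1)$ and $(0,2,1)$ gives $C\ge\log\frac{31}{11}+\frac12\log\frac{11}{3}$. This exceeds $R_0$, since $11^3>3\cdot21^2$.
\end{remark}

\begin{remark}
The faulty step in \cite{ZD} is the bound on $h(S_1^n|H)-h(T_1^n|W_2^n)$. There, \cite[Lemma~6]{ZD} is applied separately for each realization of the fading, so the maximizing covariance depends on that realization. The subsequent averaging over the phases in \cite[App.~H]{ZD} treats this covariance as fixed. Lemma~\ref{lem:vector} gives the correct value of the maximum. The achievability and GDoF results of \cite{ZD} do not use this step.
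\end{remark}

\begin{remark}
If the two sources share the random offset $J$, then Tx$_2$ can follow the schedule as well. In that case Theorem~\ref{thm:exact} also holds under per-symbol constraints. Furthermore, our upper bounds allow any joint law of $(A^n,B^n)$, so they remain valid if the relay is replaced by a transmitter with its own message for Rx$_1$. With the conditions on $g$ omitted, Theorem~\ref{thm:exact} therefore gives the sum-rate capacity of a phase fading version of the network of \cite{CS}, in which one of the two multiple-access users causes no interference.
\end{remark}

\section{Asymptotic SNR Analysis: Capacity to Within a Vanishing Gap}
\label{sec:high}
For $t>0$ define
\[
\phi(t)=\max_{0<\tau\le1}\tau\log\frac t\tau=\begin{cases}t/e,&t\le e,\\ \log t,&t\ge e.\end{cases}
\]

\begin{theorem}
\label{thm:high}
Consider any sequence of channels for which
\[
f\to\infty,\qquad\frac{(1+c)f}{\min\{b,d\}}\to0,\qquad\frac{(1+c)g}{a+b}\to\infty .
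\]
Then both $C$ and $\bar C$ equal
\begin{equation}
\label{eq:high}
\log\frac{bd}{(1+c)f}+\phi\Big(\frac{af}{b}\Big)+o(1).
\end{equation}
\end{theorem}

We prove an upper bound on $\bar C$ and then a matching lower bound on $C$.

\subsection{An Upper Bound}
Let $v=b/f$, which is eventually at least one. Apply Lemma~\ref{lem:vector} with $W=e^{j\Theta}A+\sqrt\gamma e^{j\Phi}X$. The second term in \eqref{eq:Gamma} is nonpositive, and $1+x/\tau\le(1+x)/\tau$. Hence
\[
\tfrac1n\big[h(Y_1^n)-h(T_1^n)\big]\le\log v+\Gamma_{1,v}(a+c,b)\le\log v+\phi\Big(\frac{1+a+c}{v}\Big).
\]
For the other two terms in \eqref{eq:fano} we argue as in \cite{ETW}. Since $h(T_2^n|Y_2^n)\ge h(Z_1^n)$, linear estimation of $Y_2$ from $T_2$ gives
\[
h(Y_2^n)-h(T_2^n)=h(Y_2^n|T_2^n)-h(T_2^n|Y_2^n)\le n\log\Big(1+f+\frac{d}{1+c}\Big).
\]
Thus every channel with $f\le b$ satisfies
\[
\bar C\le\log\frac bf+\phi\Big(\frac{(1+a+c)f}{b}\Big)+\log\Big(1+f+\frac d{1+c}\Big).
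\]
Since $\phi$ is Lipschitz, this bound has the form \eqref{eq:high} under the assumptions of the theorem.

\subsection{A Matching Lower Bound}
Write $R_*=\log\frac{bd}{(1+c)f}$ and $t=af/b$. Passing to subsequences, assume that $t\to t_0\in[0,\infty]$.

If $t_0=0$, then $C\ge R_0\ge R_*-o(1)$. If $t_0\ge e$, silence the relay and use TIN. This gives $C\ge\log\frac{a}{1+c}+\log d=R_*+\phi(t)-o(1)$.

If $0<t_0<e$, let $\tau=t_0/e$ and fix $\eta\in(0,1)$. Apply Proposition~\ref{prop:ach} with fractions $\tau,\bt$ and phases $((1-\eta)a/\tau,0,d)$ and $(\eta a/\bt,b/\bt,d)$. Tx$_1$ is active in both phases, so the assumption on $g$ eventually makes the relay term inactive. Hence
\[
C\ge\tau\log\frac{(1-\eta)ad}{\tau(1+c)}+\bt\log\frac{bd}{(1+c)(\bt+f)}=R_*+\tau\log\frac{(1-\eta)t}{\tau}-o(1).
\]
Letting $\eta\to0$ completes the proof of Theorem~\ref{thm:high}.\hfill$\blacksquare$

\subsection{Discussion}
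\begin{remark}
Let $a=d=\SNR$, $c=\SNR^\alpha$, $f=\SNR^\lambda$, $b=\SNR^\beta$ and $g=\SNR^\mu$, with $\alpha,\lambda>0$. If $\alpha+\lambda<\min\{1,\beta\}$ and $\mu+\alpha>\max\{1,\beta\}$, then Theorem~\ref{thm:high} gives
\[
C=\big(1-\alpha+\max\{1,\beta-\lambda\}\big)\log\SNR+e^{-1}\mathbf 1\{\beta=1+\lambda\}+o(1).
\]
In comparison, \cite[Thm.~3]{ZD} gives the coefficient of $\log\SNR$ for $\lambda=\alpha\le\frac12$ and $1+2\alpha<\beta\le\mu+\alpha$. Our regime contains that one, apart from its boundary cases $\alpha\in\{0,\frac12\}$ and $\beta=\mu+\alpha$. The constant $1/e$ is a gain from time division that neither a GDoF analysis nor a constant-gap analysis resolves.
\end{remark}

\section{Conclusions}
\label{sec:conc}
Constant-power transmission is not sum-rate optimal for the phase fading Z-ICR with good relay reception, however weak the interference is. The source and the relay can keep the signal power at their own destination steady while making the interference they cause bursty. Under block power constraints, and in the regimes of Theorem~\ref{thm:exact}, complete time division is exactly optimal. Under per-symbol constraints, we found the high-SNR sum-rate capacity up to a vanishing term and the exact worst-case loss of constant-power transmission in the regime of \cite{ZD}.

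Two questions remain. We have not computed the threshold $\delta$ in Theorem~\ref{thm:exact}(i), and we do not claim that it covers all of \eqref{eq:ZD}. We have also not determined the exact finite-SNR value of $C$ when the sources share no randomness.

\appendices

\section{Proof of Lemma~\ref{lem:scalar}}
\label{app:scalar}
We maximize a penalized entropy over all martingale perturbations of $B_t$. We then follow this maximum as $t$ grows from $w$ to $v$, adjusting the penalty so that the unknown size of the optimal perturbation cancels.

Let $\mu_t$ be the law of $B_t$, and put $y_0=\E B^2$. Let $\mathcal M_t$ be the set of laws $\nu$ that have a finite second moment, have the same mean as $\mu_t$, and satisfy
\[
K_\nu(k)\triangleq\int(z-k)^+\,d(\nu-\mu_t)(z)\ge0\quad\text{for all real }k.
\]
By Jensen's inequality, the law of $Y$ lies in $\mathcal M_w$. If $\nu\in\mathcal M_t$, then $\nu_s\triangleq\nu*\mathcal N(0,s)$ lies in $\mathcal M_{t+s}$. For $0<t\le u$ define
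\begin{align*}
\Lambda(u,t)&=\sup_{\nu\in\mathcal M_t}\Big\{2h(\nu)-\frac1u\int z^2\,d(\nu-\mu_t)\Big\}\\
&=\log(2\pi u)+\frac{y_0+t}{u}-2\inf_{\nu\in\mathcal M_t}D\big(\nu\|\mathcal N(0,u)\big).
\end{align*}
The infimum is finite, since $\mu_t\in\mathcal M_t$. A bound on the relative entropy bounds the second moment, and so gives tightness and uniform integrability of $z$. The constraints therefore pass to weak limits, also when $t$ varies. By lower semicontinuity of relative entropy, the supremum is attained and $\Lambda$ is upper semicontinuous.

\subsection{The Structure of a Maximizer}
Let $\nu$ attain $\Lambda(u,t)$. Let $q$ and $p$ be the densities of $\nu$ and $\mu_t$, and put $x_*=\int z^2(q-p)\,dz$. The function $K_\nu$ is continuously differentiable, and $K_\nu'$ is absolutely continuous with derivative $q-p$. Split the open set $O=\{K_\nu>0\}$ into its component intervals $I$; this decomposition is standard in martingale transport \cite{BJ}. Outside $O$ we have $K_\nu=K_\nu'=0$, so $q=p$ a.e.\ there. Integrating $q-p$ and $z(q-p)$ over $I$ shows that $\nu$ and $\mu_t$ have the same mass and the same barycenter $z_I$ on each $I$.

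We claim that
\begin{equation}
\label{eq:piece}
q(z)=c_I\exp\big(-(z-m_I)^2/(2u)\big)\quad\text{a.e.\ on }I,
\end{equation}
for some constants $c_I>0$ and $m_I$. Let $I'\subset I$ be a compact interval with $\nu(I')>0$. Among nonnegative functions on $I'$ with the same mass and first moment as $q$, the relative entropy integral has a unique minimizer $\hat q$, and $\hat q$ has the form \eqref{eq:piece}. Replacing $q$ on $I'$ by $(1-\eta)q+\eta\hat q$ changes $K_\nu$ only on $I'$, and by $O(\eta)$. This is feasible for small $\eta$. By convexity it strictly lowers the relative entropy unless $q=\hat q$. Exhausting $I$ by such intervals proves \eqref{eq:piece}.

Let $\nu_I$ and $\mu_I$ be $\nu$ and $\mu_t$ conditioned on $I$. We next show that
\begin{equation}
\label{eq:var}
\var(\mu_I)\ge(t/u)\var(\nu_I).
\end{equation}
Contract $\nu_I$ about $z_I$ by the factor $\sqrt{t/u}$. The resulting density $\tilde q$ is a Gaussian density of variance $t$, restricted to a subinterval of $I$ and normalized. The function $p(z)e^{z^2/(2t)}$ is a mixture of exponentials and hence log-convex. So $\tilde q/p_I$ is log-concave on $I$, where $p_I$ is the density of $\mu_I$. Consequently $\{z\in I:\tilde q\ge p_I\}$ is an interval, with endpoints $k_1\le k_2$.

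The two densities have the same mass and mean. If $k_1$ and $k_2$ are finite, then $\int(z-k_1)(z-k_2)(\tilde q-p_I)\,dz\le0$, which is \eqref{eq:var}. Otherwise $\tilde q-p_I$ changes sign at most once, and equality of masses and means forces $\tilde q=p_I$. Thus \eqref{eq:var} holds in all cases.

Put $V=\sum_I\nu(I)\var(\nu_I)$. By \eqref{eq:var},
\begin{equation}
\label{eq:xstar}
x_*=\sum_I\nu(I)\big[\var(\nu_I)-\var(\mu_I)\big]\le\frac{u-t}{u}\,V.
\end{equation}
Since also $x_*=2\int K_\nu(k)\,dk$, the case $u=t$ forces $\nu=\mu_t$. Hence
\begin{equation}
\label{eq:diag}
\Lambda(t,t)=2h(B_t).
\end{equation}

\subsection{Entropy Growth of a Maximizer}
Let $t<u$ and $\alpha\ge0$. Take $\varphi(z)=\alpha z+\varphi_1(z)$, where $\varphi_1$ is smooth with compact support in $O$. The Fisher information satisfies $J(\nu_s)\ge\int(2\varphi'-\varphi^2)\,d\nu_s$. By de Bruijn's identity and $h(\nu_s)\ge h(\nu)$,
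\begin{align*}
\liminf_{s\downarrow0}\frac{2h(\nu_s)-2h(\nu)}{s}&\ge\int(2\varphi'-\varphi^2)\,d\nu\\
&=2\alpha-\alpha^2(y_0+t+x_*)+\sum_I\int_I\Big[2\varphi_1\cdot\Big(\frac{z-m_I}{u}-\alpha z\Big)-\varphi_1^2\Big]d\nu ,
\end{align*}
where we integrated by parts using \eqref{eq:piece}. The supremum of the last sum over $\varphi_1$ is
\[
\sum_I\int_I\Big(\frac{z-m_I}{u}-\alpha z\Big)^2d\nu\ge\Big(\frac1u-\alpha\Big)^2V .
\]
Together with \eqref{eq:xstar}, this yields
\begin{equation}
\label{eq:growth}
\liminf_{s\downarrow0}\frac{2h(\nu_s)-2h(\nu)}{s}\ge2\alpha-\alpha^2(y_0+t)+x_*\Big[\frac{(1-\alpha u)^2}{u(u-t)}-\alpha^2\Big].
\end{equation}

\subsection{Choosing the Penalty}
Fix $Q\in(0,\infty]$ and let $\alpha(s)=1/(Q+s)$. For $t\in[w,v]$ define $u(t)\ge t$ by
\begin{equation}
\label{eq:curve}
\log u(t)-1+\frac{t}{u(t)}=\log v-\int_t^v\big(2\alpha(s)-s\alpha(s)^2\big)\,ds .
\end{equation}
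As a function of $u\in[t,\infty)$, the left-hand side increases strictly from $\log t$ to $\infty$. Since $2\alpha-s\alpha^2<1/s$, the right-hand side exceeds $\log t$ for $t<v$. Thus $u$ is well defined and continuous, $u(v)=v$, and on $[w,v)$ it is differentiable with $u(t)>t$. Differentiating \eqref{eq:curve} gives
\begin{equation}
\label{eq:ode}
\frac{u'}{u^2}=\frac{2\alpha-t\alpha^2-1/u}{u-t}=\alpha^2-\frac{(1-\alpha u)^2}{u(u-t)}.
\end{equation}

Let $t<v$, and let $\nu$ attain $\Lambda(u(t),t)$. Then $\Lambda(u(t+s),t+s)\ge2h(\nu_s)-x_*/u(t+s)$. By \eqref{eq:growth} and \eqref{eq:ode}, the terms in $x_*$ cancel, and the lower right derivative of $t\mapsto\Lambda(u(t),t)$ is at least $2\alpha-\alpha^2(y_0+t)$. An upper semicontinuous function whose lower right derivative is everywhere nonnegative is nondecreasing, so this inequality may be integrated over $[w,v]$. Using \eqref{eq:diag}, $y_0\le y$, and $\Lambda(u(w),w)\ge2h(Y)-x/u(w)$, we obtain
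\begin{equation}
\label{eq:affine}
2h(Y)-2h(B_v)\le\ell_Q(x,y)\triangleq\frac{x}{u(w)}-\int_w^v\big(2\alpha(s)-(y+s)\alpha(s)^2\big)\,ds .
\end{equation}

\subsection{Choosing $Q$}
By continuity of $\Gamma$ we may assume that $x,y>0$. Put $P(Q)=u(w)-w$. This function is continuous on $(0,\infty]$, and positive if $w<v$. The function $\ell_Q$ is affine. By \eqref{eq:curve} and direct integration,
\[
\ell_Q(P(Q),0)=\log\frac{w+P(Q)}{v},\qquad\ell_Q(0,Q)=\log\frac{w+Q}{v+Q}\quad(Q<\infty).
\]

If $x<P(\infty)$, the intermediate value theorem gives a finite $Q$ with $x/P(Q)+y/Q=1$. With $\tau=x/P(Q)$, the value $\ell_Q(x,y)$ equals the expression in braces in \eqref{eq:Gamma}, and the lemma follows.

If $x\ge P(\infty)$, define $v'$ by $\log v'=\log(w+x)-x/(w+x)$. Then $v'\ge v$ by \eqref{eq:curve}. Applying \eqref{eq:affine} with $v'$ in place of $v$ and $Q=\infty$ gives $2h(Y)-2h(B_{v'})\le\log\frac{w+x}{v'}$. Also $2h(B_{v'})-2h(B_v)\le\log(v'/v)$, because $I(B;B_{v'})\le I(B;B_v)$. The sum of these bounds is $\log\frac{w+x}{v}$, which is the limit of the braces in \eqref{eq:Gamma} as $\tau\to1$.\hfill$\blacksquare$

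\section{Proof of Lemma~\ref{lem:weak}}
\label{app:weak}
Here $K$ denotes constants that depend only on $z_{\max}$, $\gamma$ is sufficiently small, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

\subsection{A Single-Letter Inequality}
Let $X$ and $N$ be scalars, {\em not necessarily independent}, with $N$ circular given $X$. Put $Y=X+N$ and $T=\sqrt\gamma X+Z$, with $Z$ independent of $(X,N)$. Use the reference variances $\nu$, $p=z+\nu$ and $1+\gamma z$ for $N$, $Y$ and $T$. We show that
\begin{equation}
\label{eq:single}
D(T)\le K\gamma D(Y)+K\gamma^2\omega+K\gamma^3D(N|X),\qquad\omega\triangleq\min\{1,(\E|N|^2-\nu)^2\}.
\end{equation}

By Lemma~\ref{lem:std}(a) there is $G\sim\CN(0,p)$ with $\rho^2\triangleq\|Y-G\|_2^2\le pD(Y)$. Applying the same result conditionally on $X$ gives $N'\sim\CN(0,\nu)$, independent of $X$, with $\|N-N'\|_2^2\le\nu D(N|X)$. Put $X'=\E[G|X]$ and $S=X'+N'$. Since $\E[Y|X]=X$,
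\begin{equation}
\label{eq:close}
\|X-X'\|_2\le\rho,\qquad\|S-G\|_2\le2\rho+\sqrt{\nu D(N|X)} .
\end{equation}
By independence and Jensen's inequality,
\begin{equation}
\label{eq:subg}
\E e^{|S|^2/(4p)}\le\E e^{|X'|^2/(2p)}\,\E e^{|N'|^2/(2p)}\le4 .
\end{equation}

The variable $T$ has the law of $\sqrt\gamma(X+N')+Z'+Z''$, with independent $Z'\sim\CN(0,\frac12-\gamma\nu)$ and $Z''\sim\CN(0,\frac12)$. Let $T'=\sqrt\gamma S+Z'$, with the law of $\sqrt\gamma G+Z'$ as its reference. Lemma~\ref{lem:std}(c) gives
\begin{equation}
\label{eq:shift}
D(T)\le D(T')+2\gamma\rho^2 .
\end{equation}
Let $\mathsf H_k$, $k=(k_1,k_2)$, be the orthonormal Hermite polynomials of $\CN(0,p)$ on $\mathbb R^2$, of degree $|k|=k_1+k_2$. Bounding relative entropy by the chi-square divergence and using Mehler's formula, we get
\begin{equation}
\label{eq:chi}
D(T')\le\sum_{|k|\ge1}t^{|k|}\big(\E\mathsf H_k(S)\big)^2,\qquad t=\frac{\gamma p}{\frac12+\gamma z}\le2\gamma p .
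\end{equation}

{\em Degree one.} These terms vanish, because $\E S=0$.

{\em Degree two.} These terms sum to at most
\[
K\gamma^2\big(|\E X'^2|^2+(\E|X'|^2-z)^2\big).
\]
The quantity in parentheses is always at most $K$, since $\E|X'|^2\le p$. Circularity gives $\E X^2=\E Y^2$ and $\E|X|^2=\E|Y|^2-\E|N|^2$. If $\rho\le1$, comparing $Y$ with $G$ and $X$ with $X'$ therefore gives $|\E X'^2|\le K\rho$ and $\big|\E|X'|^2-z\big|\le K\rho+\big|\E|N|^2-\nu\big|$. In all cases the terms of degree two contribute at most $K\gamma^2(\rho^2+\omega)$.

{\em Higher degrees.} Mehler's formula on the diagonal reads
\[
\sum_kr^{|k|}\mathsf H_k(s)^2=\frac1{1-r^2}\exp\frac{2r|s|^2}{p(1+r)} .
\]
With $r=1/8$ it gives $|\mathsf H_k(s)|\le2\cdot8^{|k|/2}e^{|s|^2/(8p)}$. The partial derivative of $\mathsf H_k$ in coordinate $l$ is $\sqrt{2k_l/p}$ times a Hermite polynomial of degree $|k|-1$. Hence $|\nabla\mathsf H_k(s)|\le K^{|k|}e^{|s|^2/(8p)}$. By the mean value theorem, the Cauchy--Schwarz inequality and \eqref{eq:subg},
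\[
|\E\mathsf H_k(S)|=\big|\E[\mathsf H_k(S)-\mathsf H_k(G)]\big|\le K^{|k|}\|S-G\|_2,\qquad|k|\ge1 .
\]
For small $\gamma$ these bounds justify the expansion \eqref{eq:chi}, and show that degrees three and higher contribute at most $K\gamma^3\|S-G\|_2^2$. Combining this with \eqref{eq:close} and \eqref{eq:shift} proves \eqref{eq:single}.

\subsection{The $n$-Letter Inequality}
We may assume that $D(N^n)<\infty$, so that all quantities below are finite. We apply \eqref{eq:single} twice, with different conditioning. The first application gives a coefficient $\gamma^2$ for $D(N^n)$, and the second improves it to $\gamma^3$.

Let $U_i=(Y^{i-1},T_{i+1}^n)$ and $\Sigma=\sum_iD(Y_i|U_i)$. Telescoping $D(Y^i,T_{i+1}^n)$ over $i$ gives
\begin{equation}
\label{eq:tele}
\Sigma=D(Y^n)-D(T^n)+\sum_iD(T_i|U_i).
\end{equation}
Given $(U_i,X_i)$, the variable $N_i$ is circular, and $Z_i$ is independent of $(U_i,X_i,N_i)$. So \eqref{eq:single} applies conditionally on $U_i$. In \eqref{eq:single} we have $\omega\le KD(N)\le KD(N|X)$, because $D(N)\ge\theta-1-\log\theta$ with $\theta=\E|N|^2/\nu$. Since conditioning increases $D$, and $N^n$ is independent of $(X^n,Z^n)$,
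\[
\sum_iD(N_i|X_i,U_i)\le\sum_iD(N_i|X^n,Z^n,N^{i-1})=D(N^n).
\]
Hence $\sum_iD(T_i|U_i)\le K\gamma\Sigma+K\gamma^2D(N^n)$. For small $\gamma$, \eqref{eq:tele} now gives
\begin{equation}
\label{eq:Sigma}
\Sigma\le2D(Y^n)+K\gamma^2D(N^n).
\end{equation}

Next apply \eqref{eq:single} conditionally on $T_{i+1}^n$ alone. Now $N_i$ is independent of $(X_i,T_{i+1}^n)$, so $\omega=0$ except at $m$ indices. Moreover, $D(Y_i|T_{i+1}^n)\le D(Y_i|U_i)$ and $\sum_iD(N_i)\le D(N^n)$. By the chain rule,
\[
D(T^n)=\sum_iD(T_i|T_{i+1}^n)\le K\gamma\Sigma+K\gamma^2m+K\gamma^3D(N^n).
\]
Substituting \eqref{eq:Sigma} proves the lemma.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:Delta}}
\label{app:Delta}
Fix $\tau\in(0,1)$ and put
\[
r_0=\frac wv,\quad r_1=\frac{w+x/\tau}{v},\quad r_2=\frac{\bt w+y}{\bt v+y},\quad r=\frac{w+x+y}{v+y}\in[r_0,1],\quad s=\frac{r_1}{r}.
\]
We have $\tau v(r_1-r)+(\bt v+y)(r_2-r)=0$. Using $\log(r_2/r)\le r_2/r-1$, we get
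\[
\tau\log\frac{r_1}{r}+\bt\log\frac{r_2}{r}\le\tau\big[\log s-\theta(s-1)\big],\qquad\theta=\frac{\bt v}{\bt v+y}=\frac{1-r_2}{1-r_0}\le1 .
\]
If $s\le1$, the right-hand side is nonpositive. If $s>1$, then $r_2<r$, and
\[
\log s-\theta(s-1)\le\log s-\frac{1-r}{1-r_0}(s-1)\le\frac{rs-r_0}{e(1-r_0)} .
\]
To check the last inequality, note that for fixed $s$ both sides are affine in $r$. At $r=r_0$ it follows from $\log s\le s-1$, and at $r=1$ it follows from $\log s\le s/e$. Finally, $\tau(rs-r_0)/(1-r_0)=x/(v-w)$. Taking the supremum over $\tau$ proves the lemma.\hfill$\blacksquare$

\end{document}
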